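\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\de}{\,{\rm d}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title{An elementary proof of Quint's theorem\\ on the Pascal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Draw Pascal's triangle on the triangular lattice and connect two odd
entries whenever they occupy adjacent sites. In the resulting graph
$\T$, the apex $p_0$ has degree $2$ and all other vertices have degree
$3$. The \emph{Pascal graph} $\Gamma$ consists of $\T$, a second copy
$\T^\vee$ with apex $p_0^\vee$, and one edge between $p_0$ and
$p_0^\vee$. Its adjacency operator
$\Delta\varphi(p)=\sum_{q\sim p}\varphi(q)$ is bounded and
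self-adjoint on $\ell^2(\Gamma)$. The purpose of this article is to
give a short proof of the spectral decomposition of $\Delta$, which is
due to J.-F.~Quint.

The statement involves the polynomial $f(x)=x^2-x-3$, its iterates
$f^n$, and its Julia set $\Lambda$, which is the set of real numbers
with bounded orbit. Put $h(x)=3-x$ and $\rho(x)=\frac{x}{2x-1}$, and
let the transfer operator $L$ act on continuous functions on $\Lambda$
by
$$Lg(x)=\sum_{f(y)=x}\rho(y)g(y).$$
Exactly one Borel probability measure $\nu_\rho$ on $\Lambda$
satisfies $L^*\nu_\rho=\nu_\rho$ (Lemma \ref{transfer} contains a
proof). Finally, set
$$\varphi_0=\delta_{p_0}-\delta_{p_0^\vee}
\qquad\text{and}\qquad
D=\bigcup_{n\geq 0}f^{-n}(0)\cup\bigcup_{n\geq 0}f^{-n}(-2),$$
and let $\Phi$ be the cyclic subspace of $\varphi_0$, that is, the
closed span of the functions $\Delta^n\varphi_0$, $n\geq 0$.

\begin{Thm}[{Quint \cite[Th\'eor\`eme 1.1]{Q}}]\label{main}
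The operator $\Delta$ on $\ell^2(\Gamma)$ has the following
properties.
\begin{enumerate}
\item[(i)] Its spectrum is $\Lambda\cup\bigcup_{n\geq 0}f^{-n}(0)$.
\item[(ii)] The spectral measure of $\varphi_0$ is $h\nu_\rho$.
\item[(iii)] Its set of eigenvalues is $D$. Each eigenspace has
infinite dimension and is the closure of the set of its finitely
supported elements.
\item[(iv)] The orthogonal complement of the sum of the eigenspaces is
$\Phi$.
\end{enumerate}
\end{Thm}

The line graph of $\Gamma$ is the Sierpi\'nski graph, which
A.~Teplyaev had studied by spectral decimation in \cite{Tep}. He
computed its spectrum. He also showed that the finitely supported
eigenfunctions are complete among the functions that are even under
the exchange of the two halves, but not among the odd ones (see also
the account in \cite[\S 2]{ST}). Quint identified the missing part.
His proof first transfers spectra and spectral measures through $f$ by
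operator-theoretic arguments. It then describes the two families of
eigenspaces in $\ell^2(\Gamma)$, applies the
Ruelle--Perron--Frobenius theorem to two different weights, and ends
with an induction on supports. The article \cite{Q} also treats finite
quotients and a compactification of $\Gamma$, which we do not consider.

We replace these steps with two observations about finitely supported
functions. The first is that, for a polynomial $g$, the sum of the
values of $g(\Delta)\varphi_0$ over $\T$ equals $\int g\de\nu_\rho$.
A summation by parts then gives (ii), with no prior knowledge of the
spectrum or of the eigenspaces. The second is that, once the central
edge is cut, every Dirac mass is a finite sum of finitely supported
eigenfunctions, up to seven Dirac masses with bounded coefficients
that can be sent to infinity. This uses only the symmetries of a
triangle, and it gives completeness for all eigenvalues at once. It
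then remains to find the eigenvalues of finitely supported
eigenfunctions, which is a matter of algebra. The only outside results
we need are the spectral theorem, the Weierstrass approximation
theorem and the Riesz representation theorem.

Several ingredients are borrowed, although all are proved below. The
operator $\Pi$, Lemmas \ref{decimation} and \ref{intertwine} and the
construction of eigenfunctions in Section \ref{seceigen} come from
\cite[\S 3, Lemmes 4.1 and 5.1, Proposition 6.4]{Q}. Proposition
\ref{complete} is the counterpart for $\Gamma$ of Teplyaev's theorem
on even functions. Our proof of it extends to all functions a device
that Quint applies to the eigenvalue $-2$ and to the functions that
are odd under the reflection of $\T$: symmetrize on a large triangle
and pass to a weak limit \cite[Lemmes 5.5 and 6.7]{Q}. Earlier,
symmetries were used to produce localized eigenfunctions by Barlow and
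Kigami \cite{BK}, and to prove their completeness on typical unbounded
nested fractals by Sabot \cite{Sab}. The recursive computation of
moments of measures on Julia sets is classical \cite{BH,BGM}, and so
is the coding of vertices by words \cite{KM}.

The article is organized as follows. Section \ref{secprelim} gives
coordinates on $\Gamma$ and the basic facts about $f$. Section
\ref{secmeasure} computes the spectral measure of $\varphi_0$, and
Section \ref{seceigen} finds the eigenvalues that admit a finitely
supported eigenfunction. Section \ref{secdecomp} establishes
completeness and concludes the proof of Theorem \ref{main}.

\section{Geometric preliminaries}
\label{secprelim}

We label vertices by words in the letters $0,1,2$, and write $i^k$ for
the letter $i$ repeated $k$ times. On non-constant words, finite or
infinite, define an involution $\alpha$ by
$$\alpha(i^kjw)=j^kiw\qquad(k\geq 1,\ i\neq j).$$
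Call two words neighbours if they differ in the first letter only, or
if they are exchanged by $\alpha$. Permutations of $\{0,1,2\}$ act on
words letter by letter and preserve this relation. We write $s_{ij}$
for the transposition of $i$ and $j$.

Let $\T_n$ be the graph of words of length $n$, and call
$0^n,1^n,2^n$ its corners. Then $\T_1$ is a triangle, and $\T_{n+1}$
consists of the three copies $\T_n0$, $\T_n1$, $\T_n2$ of $\T_n$,
joined corner to corner by the three edges $i^nk\sim k^ni$, $i\neq k$.
The odd entries in the first $2^n$ rows of Pascal's triangle obey the
same recursion, because $(1+X)^{2^n+r}\equiv(1+X^{2^n})(1+X)^r$ modulo
$2$. We may therefore identify $\T$ with the graph of infinite words
that end in $p_0=000\cdots$, and $\T^\vee=s_{01}\T$ with the graph of
those that end in $p_0^\vee=111\cdots$. We let $\alpha$ exchange $p_0$
and $p_0^\vee$. The three neighbours of any $p\in\Gamma$ are now
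$\alpha(p)$ and the two words obtained by changing the first letter
of $p$.

For a function $\varphi$ on $\Gamma$, put
$$\alpha\varphi=\varphi\circ\alpha,\qquad
\Pi\varphi(p)=\sum_{i=0}^2\varphi(ip),\qquad
\Pi^*\varphi(ip)=\varphi(p).$$
These operators are bounded on $\ell^2(\Gamma)$ and preserve
finiteness of support, and $\Pi^*$ is the adjoint of $\Pi$. We have
$\Pi\Pi^*=3$ and, by the description of the neighbours,
\begin{equation}\label{split}
\Delta=\Pi^*\Pi+\alpha-1.
\end{equation}
The polynomial $f$ enters through the following identities.

\begin{Lem}\label{decimation}
We have $\Pi(\Delta-1)\Pi^*=\Delta+3$, $f(\Delta)\Pi^*=\Pi^*\Delta$
and $\Pi f(\Delta)=\Delta\Pi$.
\end{Lem}

\begin{proof}
Let $p=jq$ be a vertex with first letter $j$. Deleting the first
letter of $\alpha(ip)$ gives $iq$ if $i\neq j$, and $\alpha(p)$ if
$i=j$. These are the three neighbours of $p$, so
$\Pi\alpha\Pi^*=\Delta$. By \eqref{split},
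$(\Delta-1)\Pi^*=(\alpha+1)\Pi^*$, and the first identity follows.
Since $(\alpha-1)(\alpha+1)=0$, we also get
$$\Delta(\Delta-1)\Pi^*=\Pi^*\Pi(\alpha+1)\Pi^*=\Pi^*(\Delta+3).$$
This is the second identity, and the third is its adjoint.
\end{proof}

We shall need only the following facts about the Julia set.

\begin{Lem}\label{julia}
The set $\Lambda$ is compact, contains $-2$, does not meet $[0,1]$ and
satisfies $f^{-1}(\Lambda)=\Lambda$. The closure of $D$ is
$\Lambda\cup\bigcup_{n\geq 0}f^{-n}(0)$.
\end{Lem}

\begin{proof}
The invariance of $\Lambda$ is clear. The identity
$f(x)-3=(x-3)(x+2)$ shows that $-2\in\Lambda$ and that every point
outside $I=[-2,3]$ escapes to infinity. Hence
$\Lambda=\bigcap_{n\geq0}f^{-n}(I)$ is compact. It misses $[0,1]$,
where $f\leq-3$.

The inverse branches $y\mapsto\frac12(1\pm\sqrt{13+4y})$ of $f$ map
$I$ into itself, with Lipschitz constant $1/\sqrt5$. So $f^{-n}(I)$ is
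a union of $2^n$ intervals of length at most $5^{1-n/2}$, each of
which contains a point of $f^{-n}(0)$ and a point of
$f^{-n}(-2)\subset\Lambda$. These intervals cover $\Lambda$. Thus the
finite sets $f^{-n}(0)$ converge to $\Lambda$ in the Hausdorff
distance, which gives the last assertion.
\end{proof}

\section{The spectral measure of $\varphi_0$}
\label{secmeasure}

In this section we show that $h\nu_\rho$ and the spectral measure of
$\varphi_0$ have the same moments. We begin with the action of $L$ on
polynomials.

The two preimages under $f$ of a point of $\Lambda$ have the form $y$
and $1-y$, and
$$\rho(y)+\rho(1-y)=1,\qquad y\rho(y)+(1-y)\rho(1-y)=1.$$
As $\rho$ is positive outside $[0,1]$, the first relation gives
$0<\rho<1$ on $\Lambda$. Every polynomial $g$ can be written uniquely
as $g(x)=a(f(x))+x\,b(f(x))$, where $a$ and $b$ are polynomials of
degree at most $\frac12\deg g$. The two relations then give
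\begin{equation}\label{Lpoly}
Lg=a+b,
\end{equation}
and we use this formula to regard $Lg$ as a polynomial.

\begin{Lem}\label{transfer}
There is a unique Borel probability measure $\nu_\rho$ on $\Lambda$
with $L^*\nu_\rho=\nu_\rho$, and it has no atoms. If $g$ is a
polynomial, then $L^ng$ is the constant $\int g\de\nu_\rho$ for all
large $n$.
\end{Lem}

\begin{proof}
By \eqref{Lpoly}, $L$ fixes the constants and lowers the degree of any
other polynomial. So $L^ng$ is eventually equal to a constant $c(g)$.
Since $L$ takes convex combinations of values, the linear form $c$
satisfies $|c(g)|\leq\sup_\Lambda|g|$, and $c(g)\geq0$ when $g\geq0$
on $\Lambda$. By the theorems of Weierstrass and Riesz, $c$ is
integration against a probability measure $\nu_\rho$ on $\Lambda$,
which is invariant because $c(Lg)=c(g)$. Any invariant probability
measure $\nu$ satisfies $\int g\de\nu=\int L^ng\de\nu=c(g)$ for large
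$n$, so $\nu=\nu_\rho$.

Invariance gives $\nu_\rho(\{y\})=\rho(y)\nu_\rho(\{f(y)\})$ for
$y\in\Lambda$. If there were atoms, we could choose one, $y$, of
largest mass, and $f(y)$ would have a larger mass still.
\end{proof}

On the graph, the role of $L$ is played by $\Pi$.

\begin{Lem}\label{intertwine}
For every polynomial $g$, we have
$\Pi g(\Delta)\varphi_0=(Lg)(\Delta)\varphi_0$.
\end{Lem}

\begin{proof}
We have $\Pi\varphi_0=\varphi_0$ and $\alpha\varphi_0=-\varphi_0$. By
\eqref{split}, $\Delta\varphi_0=\Pi^*\varphi_0-2\varphi_0$, so
$\Pi\Delta\varphi_0=\varphi_0$ as well. With $a$ and $b$ as in
\eqref{Lpoly}, Lemma \ref{decimation} gives
\[
\Pi g(\Delta)\varphi_0
=a(\Delta)\Pi\varphi_0+b(\Delta)\Pi\Delta\varphi_0
=(a+b)(\Delta)\varphi_0.\qedhere
\]
\end{proof}

It now suffices to sum over one half of the graph.

\begin{Prop}\label{measure}
The spectral measure of $\varphi_0$ is $h\nu_\rho$.
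\end{Prop}

\begin{proof}
For $\varphi$ with finite support, put
$S(\varphi)=\sum_{p\in\T}\varphi(p)$. Then $S(\varphi_0)=1$. Also
$S(\Pi\varphi)=S(\varphi)$, because $ip$ lies in $\T$ exactly when $p$
does. For a polynomial $g$ and large $n$, Lemmas \ref{intertwine} and
\ref{transfer} therefore give
\begin{equation}\label{mass}
S\big(g(\Delta)\varphi_0\big)=S\big(\Pi^ng(\Delta)\varphi_0\big)
=S\big((L^ng)(\Delta)\varphi_0\big)=\int g\de\nu_\rho.
\end{equation}
On the other hand, for $\varphi$ with finite support,
$$S\big((3-\Delta)\varphi\big)
=\sum_{p\in\T}\sum_{q\sim p}\big(\varphi(p)-\varphi(q)\big)
=\varphi(p_0)-\varphi(p_0^\vee)=\langle\varphi,\varphi_0\rangle,$$
since each edge inside $\T$ contributes two opposite terms. Taking
$\varphi=g(\Delta)\varphi_0$ and applying \eqref{mass} to $hg$, we
obtain $\langle g(\Delta)\varphi_0,\varphi_0\rangle=\int
gh\de\nu_\rho$ for every polynomial $g$.
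\end{proof}

\section{Eigenfunctions with finite support}
\label{seceigen}

For real $x$, let $F_x$ be the space of finitely supported functions
$\varphi$ on $\Gamma$ with $\Delta\varphi=x\varphi$. In this section
we determine when $F_x$ is non-zero.

\begin{Prop}\label{eigen}
The space $F_x$ is zero if $x\notin D$, and has infinite dimension if
$x\in D$.
\end{Prop}

\begin{proof}
By Lemma \ref{decimation}, $\Pi$ maps $F_x$ into $F_{f(x)}$. This map
is injective when $x\notin\{0,-2\}$. Indeed, by \eqref{split}, an
element of its kernel satisfies $\alpha\varphi=(x+1)\varphi$, and
$\alpha$ is an involution.

Let $x\notin D$ and $\varphi\in F_x$. For large $n$, the function
$\Pi^n\varphi\in F_{f^n(x)}$ is supported in $\{p_0,p_0^\vee\}$. The
eigenvalue equation at the vertices $2p_0$ and $2p_0^\vee$ shows that
it vanishes at $p_0$ and $p_0^\vee$ too. As $\Pi^n$ is injective on
$F_x$, we get $\varphi=0$.

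For the second assertion, fix $q\in\Gamma$ and consider
$$\psi_q=\sum\varepsilon(i,j,k)\,\delta_{ijq},\qquad
\chi_q=\sum\big(\delta_{jjkq}-\delta_{ijkq}\big),$$
where both sums run over the six permutations $(i,j,k)$ of $(0,1,2)$
and $\varepsilon$ is the sign. Since $\Pi\delta_{ip}=\delta_p$, we
have $\Pi\psi_q=\Pi\chi_q=0$. The definition of $\alpha$ gives
$\alpha\psi_q=-\psi_q$ and $\alpha\chi_q=\chi_q$. By \eqref{split},
$\psi_q\in F_{-2}$ and $\chi_q\in F_0$. In each family the supports
are pairwise disjoint, so $F_{-2}$ and $F_0$ have infinite dimension.

Finally, for $\varphi\in F_{f(x)}$, put
$R_x\varphi=(\Delta-1+x)\Pi^*\varphi$. By Lemma \ref{decimation},
\begin{align*}
(\Delta-x)R_x\varphi&=\big(f(\Delta)-f(x)\big)\Pi^*\varphi=0,\\
\Pi R_x\varphi&=\big(f(x)+3+3x\big)\varphi=x(x+2)\varphi.
\end{align*}
So $R_x$ embeds $F_{f(x)}$ in $F_x$ when $x\notin\{0,-2\}$. We
conclude by induction on the least $n$ such that $f^n(x)\in\{0,-2\}$.
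\end{proof}

\section{Spectral decomposition of $\ell^2(\Gamma)$}
\label{secdecomp}

We now show that $\Phi$ and the spaces $F_x$ together span
$\ell^2(\Gamma)$. To do so, we cut the edge between $p_0$ and
$p_0^\vee$ and attach a loop of weight $1$ at each of these two
vertices. The new adjacency operator is the self-adjoint operator
\begin{equation}\label{rankone}
\Delta'\varphi=\Delta\varphi+\langle\varphi,\varphi_0\rangle\varphi_0.
\end{equation}

\begin{Prop}\label{complete}
The finitely supported eigenfunctions of $\Delta'$ span a dense
subspace of $\ell^2(\Gamma)$.
\end{Prop}

The proof consists in transplanting eigenfunctions from the finite
graphs $\T_n$. Let $\Delta_n$ be the adjacency operator of $\T_n$ with
a loop of weight $1$ at each corner. It is self-adjoint and commutes
with the permutations of the letters. Given a function $u$ on $\T_n$,
put $v=u-u\circ s_{01}$ and define a function $E_nu$ on $\Gamma$ by
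\begin{equation}\label{transplant}
\begin{aligned}
E_nu(w0p_0)&=2v(w)-v(s_{02}w),\\
E_nu(w1p_0)&=-v(s_{12}w),\\
E_nu(w2p_0)&=-v(w)
\end{aligned}
\qquad\qquad(w\in\T_n),
\end{equation}
and by $E_nu=0$ outside $\T_{n+1}p_0$.

\begin{Lem}\label{glue}
For every $n\geq1$, we have $\Delta'E_n=E_n\Delta_n$.
\end{Lem}

\begin{proof}
Let $\varphi=E_nu$. The sets $\T_nq$, $q\in\Gamma$, partition $\Gamma$
into copies of $\T_n$. On each copy, $\varphi$ is a linear combination
of images of $u$ under permutations of the letters. Hence
$E_n\Delta_nu$ is obtained by applying $\Delta_n$ to $\varphi$ on each
copy separately. This operation agrees with $\Delta'$ except at the
corners $p\neq p_0,p_0^\vee$ of the copies, where it uses the term
$\varphi(p)$ in place of $\varphi(\alpha(p))$. So we must check that
$\varphi(\alpha(p))=\varphi(p)$ at these corners.

The involution $\alpha$ permutes these corners, and $\varphi$ vanishes
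outside $\T_{n+1}p_0$. We may therefore assume that $p=i^nkp_0$, with
$(i,k)\neq(0,0)$. The values of $v$ at $0^n,1^n,2^n$ are $t,-t,0$,
where $t=u(0^n)-u(1^n)$. By \eqref{transplant}, with rows indexed by
$k$ and columns by $i$,
$$\big(\varphi(i^nkp_0)\big)_{k,i}
=t\begin{pmatrix}2&-1&-1\\-1&0&1\\-1&1&0\end{pmatrix}.$$
If $i\neq k$, then $\alpha(p)=k^nip_0$, and the two values agree
because this matrix is symmetric. If $i=k\neq0$, then
$\alpha(p)=0^{n+1}ip_0$ lies outside $\T_{n+1}p_0$, and both values
are zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
Let $\chi\in\ell^2(\Gamma)$ be orthogonal to all finitely supported
eigenfunctions of $\Delta'$. Since $\Delta_n$ is diagonalizable, Lemma
\ref{glue} shows that $\chi$ is orthogonal to the range of $E_n$ for
every $n$.

Fix $p\in\T$. For all large $n$, we can write $p=wp_0$, where
$w\in\T_n$ ends with the letter $0$. Take $u=\delta_w$. Then
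$v=\delta_w-\delta_{s_{01}w}$ and
$$2v-v\circ s_{02}
=2\delta_w-2\delta_{s_{01}w}-\delta_{s_{02}w}+\delta_{s_{02}s_{01}w}.$$
The last three words end with $1$, $2$ and $1$ respectively. The other
two lines of \eqref{transplant} contribute four Dirac masses with
coefficients $\pm1$, at vertices whose $(n+1)$-th letter is not $0$.
Thus $E_n\delta_w-2\delta_p$ is supported in
$\T\setminus\T_{n-1}p_0$ and has $\ell^1$-norm at most $8$. From
$\langle\chi,E_n\delta_w\rangle=0$ we obtain
$$2|\chi(p)|\leq
8\sup\big\{|\chi(q)|:q\in\T\setminus\T_{n-1}p_0\big\}.$$
The finite sets $\T_{n-1}p_0$ increase to $\T$ and $\chi$ is square
summable, so the right-hand side tends to $0$. Hence $\chi$ vanishes
on $\T$. The symmetry $s_{01}$ of $\Gamma$ commutes with $\Delta'$ and
exchanges $\T$ and $\T^\vee$, so $\chi$ vanishes on $\T^\vee$ as well.
\end{proof}

Formula \eqref{rankone} allows us to return to $\Delta$.

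\begin{Cor}\label{perp}
The space $\Phi^\perp$ is contained in the closed span of the spaces
$F_x$, $x\in\mathbb R$.
\end{Cor}

\begin{proof}
The space $\Phi^\perp$ is invariant under $\Delta$, and
$\Delta'=\Delta$ on it. So the orthogonal projection onto $\Phi^\perp$
commutes with the self-adjoint operator $\Delta'$. By Proposition
\ref{complete}, $\Phi^\perp$ is then the closed span of the
eigenfunctions of $\Delta'$ that it contains. Let $\psi$ be one of
them, with eigenvalue $x$. We show that $\psi\in\overline{F_x}$.

Let $F'_x$ be the space of finitely supported elements of
$\ker(\Delta'-x)$. By Proposition \ref{complete} and the orthogonality
of distinct eigenspaces, $\psi$ is the limit of a sequence $(\psi_m)$
in $F'_x$. We can arrange that $\langle\psi_m,\varphi_0\rangle=0$.
This is automatic if $F'_x$ is orthogonal to $\varphi_0$. Otherwise,
choose $\theta\in F'_x$ with $\langle\theta,\varphi_0\rangle=1$ and
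replace $\psi_m$ by $\psi_m-\langle\psi_m,\varphi_0\rangle\theta$; the
limit is unchanged because $\langle\psi,\varphi_0\rangle=0$. Now
\eqref{rankone} gives $\psi_m\in F_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (ii) is Proposition \ref{measure}. By Lemma \ref{transfer},
the measure $h\nu_\rho$ has no atoms. Every eigenfunction of $\Delta$
in $\ell^2(\Gamma)$ is therefore orthogonal to $\varphi_0$, and hence
to $\Phi$. Together with Corollary \ref{perp}, this gives inclusions
of Hilbert direct sums
$$\bigoplus_{x\in\mathbb R}\overline{F_x}
\ \subset\ \bigoplus_{x\in\mathbb R}\ker(\Delta-x)
\ \subset\ \Phi^\perp
\ \subset\ \bigoplus_{x\in\mathbb R}\overline{F_x}.$$
All three are equalities. This proves (iv) and shows that
$\ker(\Delta-x)=\overline{F_x}$ for every $x$, so (iii) follows from
Proposition \ref{eigen}.

Finally, the spectrum of $\Delta$ on $\Phi^\perp$ is the closure of
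$D$, which is $\Lambda\cup\bigcup_{n\geq0}f^{-n}(0)$ by Lemma
\ref{julia}. Its spectrum on $\Phi$ is the support of $h\nu_\rho$,
which lies in $\Lambda$. This proves (i).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} M.~T. Barlow and J. Kigami, Localized eigenfunctions of
the Laplacian on p.c.f.\ self-similar sets, \emph{J. London Math.
Soc.} (2) {\bf 56} (1997), 320--332.

\bibitem{BH} M.~F. Barnsley and A.~N. Harrington, Moments of balanced
measures on Julia sets, \emph{Trans. Amer. Math. Soc.} {\bf 284}
(1984), 271--280.

\bibitem{BGM} D. Bessis, J.~S. Geronimo and P. Moussa, Function
weighted measures and orthogonal polynomials on Julia sets,
\emph{Constr. Approx.} {\bf 4} (1988), 157--173.

\bibitem{KM} S. Klav\v{z}ar and U. Milutinovi\'c, Graphs $S(n,k)$ and
a variant of the Tower of Hanoi problem, \emph{Czechoslovak Math. J.}
{\bf 47} (1997), 95--104.

\bibitem{Q} J.-F. Quint, Analyse harmonique sur le graphe de Pascal,
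arXiv:0709.0240. English version: Harmonic analysis on the Pascal
graph, \emph{J. Funct. Anal.} {\bf 256} (2009), 3409--3460. Statement
numbers refer to the arXiv text.

\bibitem{Sab} C. Sabot, Pure point spectrum for the Laplacian on
unbounded nested fractals, \emph{J. Funct. Anal.} {\bf 173} (2000),
497--524.

\bibitem{ST} R.~S. Strichartz and A. Teplyaev, Spectral analysis on
infinite Sierpi\'nski fractafolds, \emph{J. Anal. Math.} {\bf 116}
(2012), 255--297.

\bibitem{Tep} A. Teplyaev, Spectral analysis on infinite Sierpi\'nski
gaskets, \emph{J. Funct. Anal.} {\bf 159} (1998), 537--567.

\end{thebibliography}

\end{document}
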